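\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremM}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\reg}{\chi_{\mathrm{reg}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\coker}{coker}

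\begin{document}

\title[An equivariant Charney--Davis theorem]{An equivariant Charney--Davis theorem for flag spheres and Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi recently proved the conjectures of Charney--Davis and Gal: the $\gamma$-coefficients of a flag sphere are nonnegative. When a finite group acts, these coefficients become virtual characters. They are known to be effective in some explicit families, such as the order polytopes of graded posets studied by D'Al\`i and Higashitani, but they are not effective in general.

We prove an equivariant Charney--Davis inequality for every finite group, under a hypothesis on the orbits which for the trivial group is flagness itself. If the group moves every vertex by distance at least four, we prove that all the $\gamma$-coefficients are effective. We also obtain the equivariant Charney--Davis inequality for Gorenstein polytopes with coordinate symmetries and a compatible flag triangulation, and the ordinary inequality for a class of spherical orbifolds that need not be mod~$2$ homology spheres.
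\end{abstract}

\maketitle

\section{Introduction}

D'Al\`i and Higashitani \cite{DH} showed that Br\"and\'en's $\gamma$-nonnegativity theorem for graded posets \cite{Br} holds at the level of characters, and asked when the same happens for other lattice polytopes. Br\"and\'en's theorem is now one instance of a general result on flag triangulations \cite{Ch,LT}. The aim of this paper is to find out how much of that general result is equivariant. We begin with the necessary terminology.

\subsection{Gal's conjecture and its equivariant counterpart}

Let $\Delta$ be a complete simplicial fan in a real vector space $V$ of dimension $d$. We identify $\Delta$ with the PL sphere whose vertices are its rays. It is \emph{flag} if any set of pairwise adjacent vertices is a face. Its $h$-polynomial is palindromic, so we can write
\[
h(\Delta;t)=\sum_{\tau\in\Delta}t^{|\tau|}(1-t)^{d-|\tau|}=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i(\Delta)\,t^i(1+t)^{d-2i}.
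\]
Put
\[
\kappa(\Delta)=\sum_{\tau\in\Delta}(-1/2)^{|\tau|}=2^{-d}h(\Delta;-1).
\]
Charney and Davis \cite{CD} conjectured that $(-1)^m\kappa(\Delta)\ge0$, that is $\gamma_m(\Delta)\geq 0$, when $\Delta$ is flag and $d=2m$. Gal \cite{Gal} conjectured that every $\gamma_i(\Delta)$ is nonnegative. Davis and Okun \cite{DO} settled the case $d=4$, and Choi \cite{Ch} proved both conjectures for flag $\FF_2$-homology spheres; see also \cite{LR}. Liu and Tang \cite{LT} deduced that Gorenstein polytopes with a flag unimodular triangulation are $\gamma$-nonnegative.

Now let a finite group $G$ act linearly on $V$ and preserve $\Delta$. Let $\chi_k$ be the character of the degree $k$ part of the face ring $\CC[\Delta]$. The \emph{equivariant $h$-polynomial} is given by
\[
\hh_\Delta(t)(g)=\det(\Id-tg\mid V)\sum_{k\ge0}\chi_k(g)t^k\qquad(g\in G).
\]
The action is \emph{translative} (cf.\ \cite{DD}) if no two adjacent vertices lie in the same orbit. In that case $\hh_\Delta$ is a palindromic polynomial. For rational fans it is the graded character of the cohomology of the toric variety \cite{Ste}. We define virtual characters $\bg_i(\Delta)$ by
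\[
\hh_\Delta(t)=\sum_{i=0}^{\lfloor d/2\rfloor}\bg_i(\Delta)\,t^i(1+t)^{d-2i},
\]
and call $\Delta$ \emph{$\gamma$-effective} if they are all effective, i.e., actual characters. For a Gorenstein polytope $P$, the virtual characters $\bg_i(P)$ are defined in the same way from Stapledon's equivariant $h^*$-series $\hh^*_P$ \cite{Sta}, whenever this is a polynomial.

Shareshian and Wachs \cite{SW} introduced this property as the \emph{equivariant Gal phenomenon} and established it for the Coxeter fans of type $A$; see also the survey \cite{Ath}. The theorem of \cite{DH} is proved by reduction to this case. Flagness alone does not suffice, as the cross-polytope with coordinate permutations shows \cite{DH}. That action is not translative, and we are led to the following question.

\begin{Question}\label{qu}
Is every flag fan with a translative action $\gamma$-effective?
\end{Question}

Choi's argument does not address this directly. It produces vector spaces over a division ring on which $G$ acts only semilinearly, and such an action does not carry a character.

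\subsection{Main results}

Call two orbits of vertices \emph{adjacent} if an edge joins them. For a set $\sigma$ of orbits, let $\Delta_\sigma$ be the subcomplex induced on their union.

\begin{Definition}
A translative action is \emph{tame} if $\widetilde H_j(\Delta_\sigma;\FF_2)=0$ for all $j\geq1$ and all sets $\sigma$ of pairwise adjacent orbits.
\end{Definition}

The action of the trivial group is tame exactly when $\Delta$ is flag. More generally, an action is tame if $\Delta/G$ is a flag complex and adjacent vertices have nested stabilizers (Lemma~\ref{lem:tame}). Every finite linear group acts tamely on some fan.

\begin{TheoremM}[see Theorem~\ref{thm:CD}]\label{A}
Let $G$ act tamely on $\Delta$, and let $d=2m$. Then the class function $g\mapsto(-1)^m\kappa(\Delta^g)$ is a nonnegative combination of irreducible characters. In particular, $\bg_m(\Delta)$ is effective.
\end{TheoremM}

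Here $\Delta^g$ is the subcomplex fixed by $g$. The multiplicity of the trivial character gives the Charney--Davis inequality for the quotient $\Delta/G$, which need not be an $\FF_2$-homology sphere (Corollary~\ref{cor:quotient}). The second result reaches every coefficient.

\begin{TheoremM}[see Theorem~\ref{thm:free}]\label{B}
Let $\Delta$ be flag, and suppose that each nonidentity element of $G$ moves each vertex by graph distance at least $4$. Then $\Delta$ is $\gamma$-effective.
\end{TheoremM}

The third result returns to lattice polytopes. Its hypotheses hold for the order polytope of a graded poset with its canonical triangulation.

\begin{TheoremM}[see Theorem~\ref{thm:polytope}]\label{C}
Let $P\subset\RR^n$ be a full-dimensional Gorenstein polytope of degree $s\ge2$, invariant under a group $G$ of coordinate permutations. Suppose that $P$ has a $G$-invariant flag unimodular triangulation in which no simplex crosses a hyperplane $x_i=x_j$ with $i\ne j$ in the same orbit. Then $\bg_1(P)$ is effective, and so is $\bg_{s/2}(P)$ if $s$ is even.
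\end{TheoremM}

These results do not settle Question~\ref{qu}. In Theorems~\ref{A} and~\ref{C} we do not control the coefficients strictly between the first and the last, so Theorem~\ref{C} extends only those two coefficients of the theorem of \cite{DH}.

The idea behind Theorems~\ref{A} and~\ref{B} is to take coefficients from the Coxeter group of the \emph{orbits}, so that $G$ acts linearly. The manifold that arises is in general not aspherical, and Choi's vanishing theorem does not apply to it. We show that tameness confines the failure to one degree. The two main lemmas of \cite{Ch} then lose half a degree, which costs nothing when $d$ is even.

\subsection{Structure of this paper}
Section~\ref{sec:fans} collects basic facts on translative and tame actions. Section~\ref{sec:vanishing} contains the vanishing result and the proof of Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:free} and~\ref{sec:polytopes}. Section~\ref{sec:example} tests the hypotheses on an example.

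\section{Fans and their symmetries}\label{sec:fans}

\subsection{Translative actions}
Let $G$ act translatively on $\Delta$. If $g$ maps a cone to itself, it preserves each of its rays, and so fixes the cone pointwise. Hence $\Delta^g$ is an induced subcomplex of $\Delta$ and a complete fan in $V^g$. The monomials fixed by $g$ are those supported on $\Delta^g$, which gives
\begin{equation}\label{eq:eval}
\hh_\Delta(t)(g)=h(\Delta^g;t)\,\det(\Id-tg\mid V/V^g).
\end{equation}
Both factors are palindromic, the second because $1$ is not an eigenvalue on $V/V^g$.

Let $\pi_j$ be the permutation character of $G$ on the faces with $j$ vertices, and put $\bk=\sum_j(-1/2)^j\pi_j$. Then $\bk(g)=\kappa(\Delta^g)$. Setting $t=-1$ in \eqref{eq:eval} yields
\begin{equation}\label{eq:top}
\hh_\Delta(-1)(g)=\det(\Id+g\mid V)\,\bk(g).
\end{equation}
The first factor is the character of the exterior algebra of $V$.

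We will also use the inversion formula
\begin{equation}\label{eq:inv}
\bg_i(\Delta)=[t^i]\ (1-t)(1+t)^{2i-d-1}\hh_\Delta(t).
\end{equation}
It holds because $[t^k](1-t)(1+t)^{2k-1}$ is $1$ for $k=0$ and $0$ for $k>0$.

\begin{Lemma}\label{lem:gamma1}
If $\Delta$ is flag, $d\ge2$ and the action is translative, then $\bg_1(\Delta)$ is effective.
\end{Lemma}

\begin{proof}
We have $\bg_1=\pi_1-\chi_V-d$. Choosing ray generators of unit length for an invariant inner product exhibits $V$ as a quotient of the permutation module on the vertices. So only the trivial character needs to be checked, and we must find $d+r$ orbits of vertices, where $r=\dim V^G$.

The fixed subcomplex $\Delta^G$ is a flag $(r-1)$-sphere, so it has at least $2r$ vertices. A facet of $\Delta$ containing a facet of $\Delta^G$ has $d-r$ further vertices. These are not fixed, and they lie in distinct orbits.
\end{proof}

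\subsection{Tame actions}
Let $O$ be the set of orbits of vertices, and let $Q$ be the flag complex whose faces are the sets of pairwise adjacent orbits. By translativity, the projection $p\colon\Delta\to Q$ is injective on each face. We say that \emph{$\Delta/G$ is a flag complex} if $p$ induces a bijection from the orbits of faces of $\Delta$ to the faces of $Q$.

\begin{Lemma}\label{lem:tame}
Let $G$ act translatively. Suppose that $\Delta/G$ is a flag complex and that, for each edge $uv$, one of the stabilizers $G_u,G_v$ contains the other. Then the action is tame.
\end{Lemma}

\begin{proof}
Let $\sigma\in Q$ be nonempty, and choose a face $\tau$ with $p(\tau)=\sigma$. Then $\Delta_\sigma$ is the union of the simplices $g\tau$. The stabilizers of the vertices of $\tau$ form a chain; let $G_v$ be the largest. If $g\tau$ and $g'\tau$ meet, then $gu=g'u$ for some $u\in\tau$, and therefore $gv=g'v$. Thus every component of $\Delta_\sigma$ is a cone.
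\end{proof}

The condition on stabilizers is automatic when $G$ is cyclic of prime power order. For any $G$, both conditions hold after one barycentric subdivision of a translative action. Indeed, a chain of orbits of faces lifts to a chain of faces, this chain is determined by its largest member, and larger faces have smaller stabilizers. Any action becomes translative after one barycentric subdivision.

\section{Homology with invariant coefficients}\label{sec:vanishing}

\subsection{Division rings}
For now, let $Q$ be any finite flag complex, with vertex set $O$. Let $W$ be its right-angled Coxeter group, generated by involutions $s\in O$ that commute along edges. Write $W_A$ for the subgroup generated by $A\subseteq O$. The commutator subgroup $\Gamma$ has index $2^{|O|}$ and embeds in a right-angled Artin group. In particular it is torsion-free.

For a field $k$, let $D_k$ be the Hughes-free division ring of $k\Gamma$; see \cite[Section~3]{Ch}. It contains $k\Gamma$, and $k$ is central in it. We need three facts.

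\begin{enumerate}
\item[(F1)] Let $M=D_{\FF_2}$, and let $\Gamma$ act diagonally on $M\otimes_{\FF_2} M$. Then $H_j(H;M\otimes M)=0$ for all $j>0$ and all subgroups $H\le\Gamma$.
\item[(F2)] Let $X$ be a connected simplicial complex and $M$ any $\FF_2\pi_1(X)$-module. If $H^j(X;M\otimes M)=0$ for $j<n$, then $H^j(X;M)=0$ for $2j<n$.
\item[(F3)] The rank over $D_\CC$ of a matrix with entries in $\ZZ\Gamma$ is at least the rank of its reduction over $D_{\FF_2}$.
\end{enumerate}

Fact (F1) is \cite[Lemma~3.1 and Theorem~3.5]{Ch}, translated to the diagonal action by \cite[Lemma~4.1]{Ch}. As noted in the proof of that theorem, the restriction of $M\otimes M$ to $H$ is a direct sum of copies of the analogous module for $H$. Fact (F2) is \cite[Proposition~4.4]{Ch}.

For (F3), recall from \cite[Section~4]{Ch} that
\[
\dim H_j(Z;D_\QQ)\le\dim H_j(Z;D_{\FF_2})
\]
for every finite complex $Z$ with fundamental group $\Gamma$. Wedge $4$-spheres to a finite presentation complex of $\Gamma$ and attach $5$-cells according to the given matrix. Then $H_4$ is the cokernel of the matrix, which proves the inequality for $D_\QQ$. The division closure of $\QQ\Gamma$ in $D_\CC$ is Hughes-free, so it is $D_\QQ$, and the ranks over $D_\QQ$ and $D_\CC$ agree.

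\subsection{The vanishing result}
Put $D=D_\CC$ and $N=D\otimes_{\CC\Gamma}\CC W$. This is a left $D$-vector space with a right action of $W$. For $\sigma\in Q$, let
\[
N^\sigma=\{x\in N\mid xs=-x\text{ for all }s\in\sigma\}.
\]
Since $W_\sigma$ acts freely on $\Gamma\backslash W$, we have $\dim_DN^\sigma=2^{|O|-|\sigma|}$.

Let $p\colon L\to Q$ be a simplicial map that is injective on each face, and let $L_\sigma$ be the subcomplex induced on $p^{-1}(\sigma)$. Orient the faces of $L$ by a fixed total order on $O$. Define a chain complex by
\[
C_j(L)=\bigoplus_{\tau\in L,\ |\tau|=j}N^{p(\tau)},
\]
with boundary the alternating sum of the inclusions $N^{p(\tau)}\subseteq N^{p(\tau\setminus v)}$.

\begin{Proposition}\label{prop:vanishing}
Let $L$ be a PL sphere of dimension $e-1\geq0$, and let $c\ge0$. Suppose that $\widetilde H_j(L_\sigma;\FF_2)=0$ for all $j\ge c$ and all $\sigma\in Q$. Then $H_j(C(L))=0$ whenever $|2j-e|>c$.
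\end{Proposition}

\begin{proof}
\emph{Step 1: a manifold.} We use Davis's reflection construction \cite{Da}. Let $Y$ be the cube complex with vertex set $W$ and one $|\tau|$-cube for each pair $(\tau,wW_{p(\tau)})$ with $\tau\in L$. Faces are given by inclusion in both entries. Every vertex link is $L$, so $Y$ is a PL $e$-manifold. The group $\Gamma$ acts freely, and $X=\Gamma\backslash Y$ is a closed PL manifold. The cellular chains are
\[
C_j(Y;\ZZ)=\bigoplus_{|\tau|=j}\ZZ W\prod_{s\in p(\tau)}(1-s),
\]
with boundary given by signed inclusions. Hence $C(L)=D\otimes_{\ZZ\Gamma}C(Y;\ZZ)$.

\emph{Step 2: a filtration.} We filter by descent sets, as in \cite{DDJO}. Let $U=\FF_2W$ and $y_s=1+s$. The $y_s$ have square zero and commute along edges. Their products $y_w$ along reduced words are therefore well defined, and they form a basis of $U$. Let $\Des(w)\in Q$ be the right descent set of $w$, and put $y_\sigma=\prod_{s\in\sigma}y_s$ for $\sigma\in Q$. The left ideal $Uy_\sigma$ is spanned by the $y_w$ with $\sigma\subseteq\Des(w)$.

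Filter $U$ by the left ideals $\sum_{|\sigma|=k}Uy_\sigma$. The associated graded module is $\bigoplus_{\sigma\in Q}U_\sigma$, where $U_\sigma$ has basis $\{y_w\mid\Des(w)=\sigma\}$. Let $\st\sigma$ be the set of $s\in O$ with $\sigma\cup s\in Q$. The basis elements of $U_\sigma$ are the products $y_{w'}y_\sigma$ with $\Des(w')\cap\st\sigma=\emptyset$. Thus
\[
U_\sigma\cong U\Big/\sum_{s\in\st\sigma}Uy_s\cong\FF_2[W/W_{\st\sigma}].
\]
The summand $U_\sigma$ occurs in $Uy_{p(\tau)}$ exactly when $p(\tau)\subseteq\sigma$. So $C(Y;\FF_2)$ has a finite filtration with associated graded complex
\begin{equation}\label{eq:gr}
\bigoplus_{\sigma\in Q}U_\sigma\otimes\widetilde C_{\bullet-1}(L_\sigma;\FF_2).
\end{equation}

\emph{Step 3: the tensor square.} Let $M=D_{\FF_2}$, viewed as a local system on $X$. Each $U_\sigma$ is a permutation module for $\Gamma$. By Shapiro's lemma and (F1),
\[
\Tor_a^{\FF_2\Gamma}(M\otimes M,U_\sigma)=0\qquad(a>0).
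\]
Since $C(Y;\FF_2)$ is free over $\FF_2\Gamma$, its derived tensor product with $M\otimes M$ computes $H_\bullet(X;M\otimes M)$. The derived tensor product of \eqref{eq:gr} with $M\otimes M$ has $j$-th homology
\[
\bigoplus_\sigma\bigl((M\otimes M)\otimes_{\FF_2\Gamma}U_\sigma\bigr)\otimes\widetilde H_{j-1}(L_\sigma;\FF_2),
\]
which is zero for $j>c$. The long exact sequences of the filtration now give $H_j(X;M\otimes M)=0$ for $j>c$.

\emph{Step 4: conclusion.} By Poincar\'e duality, $H^j(X;M\otimes M)=0$ for $j<e-c$. Applying (F2) to each component of $X$ gives $H^j(X;M)=0$ for $2j<e-c$. By duality again, $H_j(X;M)=0$ for $2j>e+c$. Homology and cohomology with coefficients in $M$ have equal dimensions, because they are computed by dual complexes of vector spaces over a division ring (as in \cite[Lemma~4.2]{Ch}). Hence $M\otimes_{\ZZ\Gamma}C(Y;\ZZ)$ is exact in the degrees with $|2j-e|>c$. By (F3) the ranks of the boundary maps do not decrease when $M$ is replaced by $D$, so $C(L)$ is exact in these degrees too.
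\end{proof}

\subsection{The equivariant Charney--Davis inequality}
From now on $Q$ is the complex of orbits from Section~\ref{sec:fans}.

\begin{Theorem}\label{thm:CD}
Let $G$ act tamely on $\Delta$, and let $d=2m$. Then $(-1)^m\langle\bk,\chi\rangle\ge0$ for every irreducible character $\chi$ of $G$, and $\bg_m(\Delta)$ is effective.
\end{Theorem}

\begin{proof}
We may assume $m\geq1$. By Proposition~\ref{prop:vanishing} with $c=1$, the complex $C(\Delta)$ has homology only in degree $m$.

Since $p(g\tau)=p(\tau)$, we can let $g$ send the summand indexed by $\tau$ to the summand indexed by $g\tau$ by the identity map of $N^{p(\tau)}$. This action is $D$-linear. It commutes with the boundary because the orientations come from $O$.

Let $\rho$ be the representation with character $\chi$. As $\CC$ is central in $D$, the complex $\Hom_{\CC G}(\rho,C(\Delta))$ consists of $D$-vector spaces. It is exact outside degree $m$, and its term of degree $j$ has dimension $2^{|O|-j}\langle\pi_j,\chi\rangle$. Taking Euler characteristics gives
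\[
(-1)^m\,2^{|O|}\langle\bk,\chi\rangle=\dim_D\Hom_{\CC G}\bigl(\rho,H_m(C(\Delta))\bigr)\ge0.
\]
By \eqref{eq:top}, the virtual character $\bg_m=(-1)^m\hh_\Delta(-1)$ is the product of $(-1)^m\bk$ and an actual character. All its multiplicities are therefore nonnegative.
\end{proof}

\begin{Corollary}\label{cor:quotient}
Let $d=2m$, and assume the hypotheses of Lemma~\ref{lem:tame}. Then:
\begin{enumerate}
\item[(i)] $(-1)^m\kappa(\Delta/G)\ge0$;
\item[(ii)] $\gamma_m(\Delta)\ge4^{m-k}\gamma_k(\Delta^g)$ for every $g\in G$ with $\dim V^g=2k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (i), note that $\langle\pi_j,1\rangle$ counts the orbits of faces with $j$ vertices, so $\langle\bk,1\rangle=\kappa(\Delta/G)$. For (ii), a nonnegative combination of characters attains its largest absolute value at the identity. Hence $|\kappa(\Delta^g)|\le(-1)^m\kappa(\Delta)$.
\end{proof}

If $G$ preserves orientation, then $\Delta/G$ is a rational homology sphere. It need not even be an $\FF_2$-homology manifold. For instance, the involution $(-\Id)\oplus\Id$ of $\RR^4\oplus\RR^2$ gives the join $\RR P^3*S^1$.

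\section{\texorpdfstring{$\gamma$}{Gamma}-effectiveness for free actions}\label{sec:free}

\subsection{Iterated stresses}
To reach the lower coefficients we use iterated stress spaces, an idea taken from the proof of Gal's conjecture in \cite[Section~9]{LR}. We give a self-contained treatment in a form compatible with the group action.

A \emph{cosheaf} $F$ on $\Delta$ consists of finite-dimensional $D$-vector spaces $F(\tau)$ and compatible maps $F(\tau)\to F(\eta)$ for $\eta\subseteq\tau$. We set $F(\tau)=0$ if $\tau$ is not a face. For $\eta\in\Delta$, let $C(\eta;F)$ be the complex with $\bigoplus_{\tau\supseteq\eta,\,|\tau|=j}F(\tau)$ in degree $j$, whose boundary removes the vertices of $\tau\setminus\eta$. Write $H_j(\eta;F)$ for its homology. We call $F$ \emph{$n$-deep} if
\[
H_j(\eta;F)=0\qquad\text{whenever }\eta\in\Delta\text{ and }2j<n+|\eta|.
\]

For $n\geq1$, choose vectors $a_o\in\CC^n$, one for each $o\in O$, such that any $n$ or fewer of them are linearly independent. Define a cosheaf $F'$ and a map of cosheaves $\varphi\colon F'\to F\otimes\CC^n$ by
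\[
F'(\eta)=\bigoplus_vF(\eta\cup v),\qquad \varphi\bigl((\lambda_v)_v\bigr)=\sum_v\lambda_v\otimes a_{p(v)}.
\]
Here $v$ runs over all vertices, including those of $\eta$, and each $\lambda_v$ is first mapped to $F(\eta)$.

\begin{Lemma}\label{lem:deep}
If $F$ is $n$-deep, then $\varphi$ is surjective and its kernel is $(n-2)$-deep.
\end{Lemma}

\begin{proof}
The complex $C(\eta;F')$ is a direct sum over $v$. For $v\notin\eta$ the summand is the cone of an identity map, so it is acyclic. For $v\in\eta$ it is $C(\eta;F)$. Thus $\varphi$ induces the map
\begin{equation}\label{eq:induced}
\Id\otimes a_\eta\colon H_j(\eta;F)\otimes\CC^\eta\longrightarrow H_j(\eta;F)\otimes\CC^n,
\end{equation}
where $a_\eta$ has columns $a_{p(v)}$ for $v\in\eta$.

Suppose that $E=\coker\varphi$ is nonzero, and take a maximal $\eta$ with $E(\eta)\ne0$. The functor $H_{|\eta|}(\eta;-)$ is right exact, so
\[
E(\eta)=H_{|\eta|}(\eta;E)=H_{|\eta|}(\eta;F)\otimes\coker a_\eta.
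\]
The first factor vanishes if $|\eta|<n$, because $F$ is $n$-deep. The second vanishes if $|\eta|\ge n$, because $p$ is injective on $\eta$. This contradiction proves surjectivity.

By the long exact sequence and \eqref{eq:induced}, $H_j(\eta;\ker\varphi)$ vanishes as soon as $H_j(\eta;F)$ and $H_{j+1}(\eta;F)$ do. This is the case when $2j<n-2+|\eta|$.
\end{proof}

Dimensions will be computed from a standard identity \cite{Gal}. For an $(e-1)$-sphere $L$ one has $\sum_vh(\lk v;t)=(1-t)h'(L;t)+e\,h(L;t)$. In the $\gamma$-basis this reads
\begin{equation}\label{eq:links}
\sum_{v\in L}\gamma_i(\lk v)=(i+1)\gamma_{i+1}(L)+(2e-4i)\gamma_i(L).
\end{equation}

\subsection{All coefficients are effective}

\begin{Theorem}\label{thm:free}
Let $\Delta$ be flag, and suppose that $v$ and $gv$ have distance at least $4$ for every vertex $v$ and every $g\ne1$. Then $\Delta$ is $\gamma$-effective. If moreover $d=2m$ and $G$ is nontrivial, then
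\[
\gamma_i(\Delta)\ge
\begin{cases}
4^i\binom mi&\text{for $i$ even},\\[2pt]
(|G|-1)\,4^i\binom mi&\text{for $i$ odd}.
\end{cases}
\]
\end{Theorem}

\begin{proof}
By \cite[Theorem~1.2]{Ch} we may assume that $G$ is nontrivial. The action is translative, and $V^g=0$ for $g\ne1$.

Suppose first that $d$ is odd. Any $g\ne1$ then has the eigenvalue $-1$. So $g^2$ has a fixed vector, which forces $g^2=1$, and $g$ acts as $-\Id$. By \eqref{eq:eval}, $\hh_\Delta(t)(g)=(1+t)^d$. Hence $\bg_i=\gamma_i(\Delta)\reg/|G|$ for $i\ge1$, where $\reg$ is the regular character. This is effective by \cite{Ch}. From now on let $d=2m$.

\emph{Step 1: the cosheaf $F_0(\tau)=N^{p(\tau)}$ is $d$-deep.} Let $u,u'$ be vertices at distance at most $2$. If they lie in the same orbit, they are equal. If their orbits are adjacent, then $u$ has a neighbor $gu'$ at distance at most $3$ from $u'$. So $g=1$, and $u$ is adjacent to $u'$.

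Since $\Delta$ is flag, this has two consequences for every $\sigma\in Q$. First, the components of $\Delta_\sigma$ are simplices. Second, $(\lk\eta)_\sigma$ is a possibly empty simplex for each nonempty face $\eta$.

For $\eta=\emptyset$, the required vanishing follows from Proposition~\ref{prop:vanishing} with $c=1$, because $d$ is even. For a facet there is nothing to prove. For any other $\eta$, the idempotent $\prod_{s\in p(\eta)}(1-s)/2$ acts on $C(\lk\eta)$, and its image is $C(\eta;F_0)$ with degrees lowered by $|\eta|$. Proposition~\ref{prop:vanishing} with $c=0$ gives $H_j(\eta;F_0)=0$ for $2(j-|\eta|)<d-|\eta|$, as required.

\emph{Step 2: iteration.} For $0\le i<m$, apply Lemma~\ref{lem:deep} with $n=d-2i$. This produces $(d-2i-2)$-deep cosheaves $F_{i+1}$ and exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow F_{i+1}\longrightarrow F_i'\longrightarrow F_i\otimes\CC^{d-2i}\longrightarrow0.
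\end{equation}
In particular,
\[
\dim F_{i+1}(\eta)=\sum_{v\in\lk\eta}\dim F_i(\eta\cup v)-(d-|\eta|-2i)\dim F_i(\eta).
\]
By \eqref{eq:links} and induction on $i$,
\[
\dim F_i(\eta)=i!\,2^{|O|-|\eta|-i}\,\gamma_i(\lk\eta).
\]

\emph{Step 3: characters.} The vectors $a_{p(v)}$ depend only on orbits. So \eqref{eq:ses} is $G$-equivariant, with $G$ acting trivially on $N$ and on $\CC^{d-2i}$. Let
\[
\psi_i=\sum_\rho\dim_D\Hom_{\CC G}(\rho,F_i(\emptyset))\,\chi_\rho,
\]
where $\rho$ runs over the irreducible representations. This is an actual character of degree $\dim F_i(\emptyset)$, and $\psi_0$ is $2^{|O|}$ times the trivial character.

The summands of $F_i'(\emptyset)$ are permuted freely, so its character vanishes off the identity. Thus $\psi_{i+1}(g)=-(d-2i)\psi_i(g)$ for $g\ne1$. Put $b_i=4^i\binom mi$. Then $\psi_i/(i!\,2^{|O|-i})$ takes the value $\gamma_i(\Delta)$ at the identity and the value $(-1)^ib_i$ elsewhere. It therefore equals
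\[
n_i\reg+(-1)^ib_i,\qquad\text{where }n_i=\frac{\gamma_i(\Delta)-(-1)^ib_i}{|G|}.
\]
The multiplicity of a nontrivial character shows that $n_i\ge0$. That of the trivial character shows that $n_i\ge b_i$ for odd $i$. These are the stated inequalities.

\emph{Step 4: comparison with $\bg_i$.} Define
\[
\varepsilon_i(g)=[t^i]\ \frac{1+t}{(1-t)^{d-2i+1}}\det(\Id+tg\mid V).
\]
This is a nonnegative integer combination of exterior powers of $V$, so it is an actual character. By \eqref{eq:inv}, $(-1)^i\varepsilon_i(g)$ is the $i$-th $\gamma$-coefficient of $\det(\Id-tg)$. Since $(1-t)^2=(1+t)^2-4t$, the degree of $\varepsilon_i$ is $b_i$. For $g\ne1$ we have $\hh_\Delta(t)(g)=\det(\Id-tg)$. Hence
\[
\bg_i(\Delta)=n_i\reg+(-1)^i\varepsilon_i.
\]
For even $i$ this is effective. For odd $i$, every multiplicity in $\varepsilon_i$ is at most $b_i\le n_i$, so it is effective as well.
\end{proof}

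\section{Gorenstein polytopes}\label{sec:polytopes}

\subsection{Reduction to fans}
Let $P\subset\RR^n$ be a full-dimensional Gorenstein polytope of degree $s$, invariant under a finite group $G$ of affine lattice automorphisms. Place $P$ at height one in $\RR^{n+1}$, and let $K$ be the cone over it. Let $c$ be the lattice point at lattice distance one from every facet of $K$. It is fixed by $G$ and has height $r=n+1-s$.

Let $T$ be a $G$-invariant unimodular triangulation on which $G$ acts translatively. Let $\mathcal F$ be the set of faces $\tau\in T$ with $\sum_{v\in\tau}v\equiv c\pmod2$. The next lemma is the equivariant form of a decomposition due to Liu and Tang \cite[Theorem~3.1]{LT}, and we follow their proof. It plays the role of the sum over saturations in \cite{DH}.

\begin{Lemma}\label{lem:LT}
For $\tau\in\mathcal F$, the number $i_\tau=(|\tau|-r)/2$ is a nonnegative integer, and $\lk\tau$ is a complete fan in $\RR^{n+1}/\langle\tau\rangle$, a space of dimension $s-2i_\tau$. Moreover,
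\[
\hh^*_P(t)=\sum_{\tau\in\mathcal F/G}t^{i_\tau}\Ind_{G_\tau}^G\hh_{\lk\tau}(t),
\qquad
\bg_i(P)=\sum_{\tau\in\mathcal F/G}\Ind_{G_\tau}^G\bg_{i-i_\tau}(\lk\tau).
\]
\end{Lemma}

\begin{proof}
For a lattice point $z$, evaluating the primitive facet forms shows that $c+2z\in K$ if and only if $z\in K$. In that case $c+2z$ is interior. Applying this to $\sum_{v\in\tau}v$ proves the first assertions.

By unimodularity, each such point $c+2z$ is uniquely a nonnegative integer combination of vertices with support in $T$. The vertices with odd coefficients form a face $\tau\in\mathcal F$. Subtracting their sum and halving leaves a monomial supported on the star of $\tau$, of degree equal to the height of $z$ minus $i_\tau$. This is a $G$-equivariant bijection from the lattice points of $K$ to pairs consisting of a face $\tau\in\mathcal F$ and such a monomial.

Now multiply the resulting identity of graded characters by the determinant $\det(\Id-tg\mid\RR^{n+1})$. As $G_\tau$ fixes $\langle\tau\rangle$ pointwise, the star of $\tau$ contributes $\hh_{\lk\tau}$. The second formula follows because all summands have center of symmetry $s/2$.
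\end{proof}

In particular, a positive answer to Question~\ref{qu} would imply that $P$ is $\gamma$-effective whenever $T$ is flag.

\subsection{Coordinate symmetries}
The following argument is in the spirit of the local $\gamma$-vectors of Athanasiadis \cite{Ath12}. It does not require tameness.

\begin{Proposition}\label{prop:reflection}
Let $R$ be a finite reflection group on $V$ whose components are of type $A$, and let $G\le R$. Let $\Delta$ be a $G$-invariant flag fan that refines the reflection arrangement of $R$. If $d=2m$, then $\bg_m(\Delta)$ is effective.
\end{Proposition}

\begin{proof}
A closed chamber meets each $R$-orbit once, so the action is translative. Each closed face $A$ of the arrangement has the form $V^R\times\RR_{\ge0}^{r(A)}$. An element of $R$ that preserves $A$ fixes it pointwise. Let $\Sigma_A$ be the Coxeter fan of the stabilizer $R_A$ in $V/\langle A\rangle$.

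Let $\alpha_A$ be the sum of $(-1/2)^{|\tau|}$ over the cones $\tau\in\Delta$ whose relative interior lies in that of $A$. Reflect the restriction of $\Delta$ to $A$ in the $r(A)$ coordinate hyperplanes, obtaining a complete fan $\widetilde\Delta_A$ in $\langle A\rangle$. This fan is flag: pairwise adjacent vertices lie in a common closed orthant, and the part in that orthant is a copy of an induced subcomplex of $\Delta$.

Counting copies gives $\kappa(\widetilde\Delta_A)=\sum_{B\le A}2^{r(B)}\alpha_B$. Put $\lambda_A=2^{-r(A)}\kappa(\widetilde\Delta_A)$. M\"obius inversion gives
\[
\alpha_A=\sum_{B\le A}(-1/2)^{r(A)-r(B)}\lambda_B.
\]
Summing over the faces fixed by $g\in G$, we get
\[
\kappa(\Delta^g)=\sum_{B\subseteq V^g}\lambda_B\,\kappa(\Sigma_B^g).
\]
Multiply by $\det(\Id+g)$ and use \eqref{eq:top} on both sides. The result is
\[
\hh_\Delta(-1)=\sum_{B\bmod G}2^{\dim B}\lambda_B\,\Ind_{G_B}^G\hh_{\Sigma_B}(-1).
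\]

If $\dim B$ is odd, then $\lambda_B=0$. If $\dim B=2k$, then $(-1)^k\lambda_B\ge0$ by \cite[Theorem~1.2]{Ch}. The fan $\Sigma_B$ is a product of Coxeter fans of type $A$. These are $\gamma$-effective by \cite[Corollary~3.2]{SW}, and the property passes to products and to subgroups. Thus $(-1)^{m-k}\hh_{\Sigma_B}(-1)$ is effective, and hence so is $(-1)^m\hh_\Delta(-1)$.
\end{proof}

\begin{Theorem}\label{thm:polytope}
Under the hypotheses of Theorem~\ref{C}, the series $\hh_P^*$ is a palindromic polynomial, $\bg_1(P)$ is effective, and $\bg_{s/2}(P)$ is effective if $s$ is even. In particular, $P$ is $\gamma$-effective when $s\le4$.
\end{Theorem}

\begin{proof}
Let $R\geq G$ be the product of the symmetric groups on the $G$-orbits of coordinates. Each simplex of the triangulation lies in a closed chamber of $R$. So the action is translative, and Lemma~\ref{lem:LT} applies.

For $\tau\in\mathcal F$, the fan $\lk\tau$ is flag. It refines the arrangement of the pointwise stabilizer $R_\tau$, which is a product of symmetric groups containing $G_\tau$. If $s$ is even, each $\lk\tau$ lies in a space of even dimension and contributes its last coefficient to $\bg_{s/2}(P)$. This coefficient is effective by Proposition~\ref{prop:reflection}. The contributions to $\bg_1(P)$ are induced from trivial characters or from characters $\bg_1(\lk\tau)$, and Lemma~\ref{lem:gamma1} applies to the latter.
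\end{proof}

\section{An example}\label{sec:example}

Let $G$ be the cyclic group of order $k\ge4$, acting on the plane by rotations. Let $\Delta$ be the regular fan with $kq$ rays. It is flag and has $q$ orbits of vertices. Since the action is free on the nonempty faces,
\[
-\bk=\frac q4\,\reg-1,\qquad \bg_1(\Delta)=q\,\reg-2-\chi_V.
\]
There are three cases.

\smallskip\noindent
\fbox{$q=1$}\; The action is not translative, and the trivial character has multiplicity $-1$ in $\bg_1$. So translativity cannot be dropped from Question~\ref{qu}.

\smallskip\noindent
\fbox{$q=2,3$}\; The action is translative. All orbits are pairwise adjacent and $\Delta$ is a circle, so it is not tame. The trivial character has negative multiplicity in $-\bk$, and the first conclusion of Theorem~\ref{A} fails. Nevertheless $\bg_1$ is effective, thanks to the exterior algebra in \eqref{eq:top}. A full answer to Question~\ref{qu} will have to make use of this factor.

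\smallskip\noindent
\fbox{$q\ge4$}\; The action is tame, and every nonidentity element moves every vertex by distance at least $4$. For $q=4$ the trivial character does not occur in $\bk$, and $\gamma_1(\Delta)=4(k-1)$. Thus the inequalities of Theorems~\ref{thm:CD} and~\ref{thm:free} can both be equalities.

\end{document}
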